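# CHAOS AND SHARP ANTI-SYNCHRONIZATION THRESHOLDS IN MULTIPLE TIME DELAY POWER SYSTEMS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove that stable chaos anti-synchronization occurs between swing equations with delayed feedback $\sum_jk_j\sin Rx(t-\tau_j)$. For generic gains and delays and all large $R$, the period map of the drive has topological entropy at least $\ln R-O(1)$. For both linear and nonlinear coupling we find the stability threshold as $R\to\infty$, including its constant. These thresholds improve by a factor of order $\sqrt R$ on any criterion that uses only Lipschitz bounds.

## I. INTRODUCTION

Shahverdiev [1] reported numerical evidence of chaos anti-synchronization between two single-machine-infinite-bus (SMIB) systems with two delays. His later paper [2] revises the coupling signs and derives the conditions under which the anti-synchronized state exists. It leaves the stability conditions open. Neither paper proves that the motion is chaotic.

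Sinusoidal delayed feedback was proposed as a source of chaos by Wang, Chen and Yu [3] and applied to the SMIB system in [4]. The arguments in [3,5] treat autonomous systems through an associated discrete map. Lani-Wayda [6] proved erratic motion for certain first-order equations with sine-like feedback.

Sufficient conditions for synchronization were obtained by Ivanov [7] for delayed SMIB systems with impulses, and by Dutta and Bhalekar [8] for a first-order equation with two sine feedbacks. The usual method, followed for example in [8], replaces the sine by its Lipschitz bound. In the present model it requires a coupling gain of order $R$.

Here we show that the correct order is $\sqrt R$ and determine the constant. The feedback averages out except at the turning points of the swing, where it gives a kick of size $R^{-1/2}$. These kicks generate chaos. The chaotic set contains orbits with nearly the worst possible sequence of kicks, so our sufficient conditions are also necessary, up to the borderline case.

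Three ideas are borrowed: reduction to resonant kicks, as in wave-particle interaction [9]; the anti-integrable limit [10]; and the smoothing of a nonlinearity by an oscillating signal [11].

## II. CHAOS ANTI-SYNCHRONIZATION: MODEL AND STABILITY CONDITIONS

Let $c,\beta,f,\omega>0$. Take finitely many delays $\tau_j>0$ and real gains $k_j$. Put $\tau^*=\max\tau_j$, $h=\pi/\omega$ and $S_j[x](t)=\sin Rx(t-\tau_j)$. As in the simulations of [1,2], all channels have the same $R$. The drive is

$$\ddot x+c\dot x+\beta\sin x=f\sin\omega t+\sum_jk_jS_j[x].\tag{1}$$

The linearly coupled response is

$$\ddot y+c\dot y+\beta\sin y=-f\sin\omega t+\sum_jk_jS_j[y]-K(\dot x+\dot y)-p\sqrt R\,(x+y),\tag{2}$$

where $p=0$ is the case of [2]. The nonlinearly coupled response is

$$\ddot y+c\dot y+\beta\sin y=-f\sin\omega t+\sum_jk_j'S_j[y]+\sum_j(k_j'-k_j)S_j[x].\tag{3}$$

These equations incorporate the existence conditions of [2], so $y=-x$ is a solution. We write $z=-y$ and $\Delta=x+y=x-z$.

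### Hypotheses

Call (1) with all $k_j=0$ the *free equation*.

**(H1)** The free equation has a linearly exponentially stable solution with $\xi(t+h)=-\xi(t)$. Its derivative vanishes only at the points $t_n=t_0+nh$, and $\kappa:=-\ddot\xi(t_0)>0$.

**(H2)** No $\tau_j$ is a multiple of $h$.

Let $G(t,s)$ be the causal Green function of the $h$-periodic operator $L=\partial_t^2+c\partial_t+\beta\cos\xi(t)$. For a real vector $\lambda=(\lambda_j)$ define

$$a=\sqrt{2\pi/\kappa},\qquad \Gamma_\lambda(t,s)=\sum_j\lambda_jG(t,s+\tau_j),\qquad A_q(\lambda)=a\,\Gamma_\lambda(t_q,t_0).$$

Thus $A_q=0$ for $q\le0$, and $A_q$ decays exponentially.

**(H3)** $\sum_qA_q(k)\zeta^q\ne0$ for $|\zeta|=1$.

**Proposition.**

(a) (H1) holds for all $c,\beta,\omega$ if $f$ is small. It also holds if $c^2\ge4\beta$ and $F_0:=f/|\beta-\omega^2+ic\omega|<1$, and then $G(t,s)>0$ for $t>s$.

(b) In the second case of (a), (H2) and (H3) hold if all $k_j>0$ and all $\tau_j\le h-b_0^{-1/2}$, where $b_0=\beta\sqrt{1-F_0^2}$.

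(c) Assume (H1) and (H2). If the shortest delay $\tau_1$ avoids a certain discrete set, then, whatever the other gains and delays, (H3) fails for at most finitely many $k_1$.

For example, all three hypotheses hold when $\beta=\omega=f=1$, $c\ge2$, $k_j>0$ and $0<\tau_j\le2$.

### Results

From now on (H1) and (H2) are assumed, and $\sigma_n=(-1)^n$. Choose $r>0$ so that $\operatorname{dist}(\tau_j,h\mathbb Z)>3r$ for all $j$, and $-\sigma_n\ddot\xi\ge\kappa/2$ on the *windows* $I_n=[t_n-r,t_n+r]$. The phase of the $n$-th peak is

$$\phi_n(x)=R\max_{I_n}(\sigma_nx)-\pi/4 .$$

**Theorem 1 (chaos).** *Assume (H3) and let $0<\alpha<\pi/2$. There are $B,\eta>0$ such that the following holds for all large $R$. For every integer sequence $(m_n)_{n\in\mathbb Z}$ with $|\pi m_n-R\xi(t_0)|\le\eta\sqrt R$, Eq. (1) has a solution on $\mathbb R$ with*

$$|x-\xi|+|\dot x-\dot\xi|\le B/\sqrt R,\qquad|\phi_n(x)-\pi m_n|\le\alpha\quad\text{for all }n.\tag{4}$$

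*If $(m_n)$ has even period $P$, then $x$ can be chosen with period $Ph$. The period map of (1) has a compact invariant set with topological entropy at least $\ln R-O(1)$.*

To specify initial data, fix any compact set $\mathcal B\subset C^1[-\tau^*,0]$ that contains the history of $\xi$. We require that each $\varphi\in\mathcal B$ has $\dot\varphi\ne0$ almost everywhere, and that the free solution with data $(\varphi(0),\dot\varphi(0))$ at time $0$ tends to $\xi$. Let $\mathcal U$ be the neighbourhood of $\mathcal B$ given by Lemma 2 below. It does not depend on $R$, and for large $R$ it contains the histories of all solutions (4).

We call anti-synchronization *exponentially stable* on a set of histories if, for some $C',\nu>0$ and all histories in that set,

$$|\Delta(t)|+|\dot\Delta(t)|\le C'e^{-\nu t}\|\Delta\|_{C^1[-\tau^*,0]}\qquad(t\ge0).$$

We call it *unstable* along a periodic drive if the linearized error equation has an exponentially growing solution. Then $\Delta=0$ is also Lyapunov unstable, because a fixed point of a smooth map is unstable when the derivative has spectral radius above one [12, Theorem 5.1.5].

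**Theorem 2 (linear coupling).** *Put*

$$p_*=\frac{\omega}{\pi}\sqrt{\frac{2\pi}{\kappa}}\;\Big|\sum_jk_j\Big|.$$

*For each $p\ge0$ with $p\ne p_*$ there is $K_0$ such that the following holds for (1), (2), for all large $R$ and all $K\ge K_0\sqrt R$.*

*(a) If $p>p_*$, anti-synchronization is exponentially stable for drive histories in $\mathcal U$ and response histories in any bounded set. In particular, every response converges.*

*(b) If $p<p_*$ and (H3) holds, it is unstable along a periodic drive of the form (4).*

For the nonlinear coupling define

$$v_0=1,\qquad v_n=\sum_{\ell=0}^{n-1}A_{n-\ell}(\lambda)\gamma_\ell v_\ell,\qquad\rho(\lambda)=\limsup_{n\to\infty}\Big(\max_{\gamma_\ell=\pm1}|v_n|\Big)^{1/n}.\tag{5}$$

**Theorem 3 (nonlinear coupling).** *Fix $\lambda$ and let $k_j'=\lambda_j/\sqrt R$. The following holds for (1), (3), for all large $R$.*

*(a) If $\rho(\lambda)<1$, anti-synchronization is exponentially stable for histories of $x$ and $-y$ in $\mathcal U$, with a rate independent of $R$.*

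*(b) If $\rho(\lambda)>1$ and (H3) holds, it is unstable along a periodic drive of the form (4).*

The numbers $|v_n|$ are bounded by the Taylor coefficients of $(1-\sum|A_q|\zeta^q)^{-1}$, with equality if all $A_q\ge0$ and $\gamma\equiv1$. Hence $\sum|A_q(\lambda)|<1$ always suffices for stability. If $c^2\ge4\beta$, $F_0<1$ and all $k'_j\ge0$, the threshold is exactly

$$\sqrt{\frac{2\pi R}{\kappa}}\;\sum_jk'_j\sum_{q\ge1}G(t_q,t_0+\tau_j)=1 .\tag{6}$$

## III. PROOFS

Put $\varepsilon=R^{-1/2}$, $\phi_*=R\xi(t_0)-\pi/4$, $J_n=[t_n-h/2,t_n+h/2]$ and

$$w(t)=\big(\varepsilon+\min_n|t-t_n|\big)^{-1}.$$

Then $\int_{J_n}w=O(\ln R)$. Constants $C$ and $O(\cdot)$ are independent of $R$, $K$ and $n$, and $R$ is always large. Fix $\mu>0$ such that $G,\partial_tG,\partial_sG,\partial_s\partial_tG$ are $O(e^{-\mu(t-s)})$ for $t>s$.

By the choice of $r$, if $|t-t_n|\le2r$, then $t-\tau_j$ lies in no window.

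### A. Oscillatory integrals

Fix $\bar\delta\le1$ such that $(c+2\beta)\bar\delta\le\min(1,\kappa/4)$ and $|\dot\xi|\ge2\bar\delta$ outside the windows. For $\delta\le\bar\delta$, call $x=\xi+u$ *$\delta$-regular* on an interval, with constants $M_0,M_1$, if:

- **(R1)** $|u|+|\dot u|\le\delta$ and $\operatorname{Lip}\dot u\le M_0$.
- **(R2)** On each window contained in the interval, $\dot u=Y+Z$ with $\operatorname{Lip}Y\le(c+2\beta)\delta$ and $|Z|\le M_1/R$.

This class is convex. By the Arzelà–Ascoli theorem it is compact in $C^1_{\rm loc}$.

**Lemma 1.** *Let $I$ be an interval of length at most $h$.*

*(i) If $I$ meets no window and (R1) holds on $I$, then $|\int_Ie^{iRx}|\le C_1/R$, with $C_1$ independent of $M_1$ and $\delta$.*

*(ii) If $x$ is $\delta$-regular on the union of $I$ and the windows meeting $I$, then $|\int_Ie^{iRx}|\le C\varepsilon$, with $C$ independent of $\delta$.*

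*(iii) If $x$ is $O(\varepsilon)$-regular on $J_n$, then*

$$\int_{J_n}e^{i\sigma_nRx}=\varepsilon\big(ae^{i\phi_n}+O(\varepsilon^{1/5})\big),\qquad\phi_n=\phi_*+R\sigma_nu(t_n)+O(1).\tag{7}$$

*Moreover, if $I\subset J_n$, $g$ is Lipschitz and $\hat I$ is the convex hull of $I\cup\{t_n\}$, then*

$$\int_Ig\,e^{\pm iRx}=g(t_n)\int_Ie^{\pm iRx}+O\Big(\varepsilon^2\int_{\hat I}w|\dot g|\Big).\tag{8}$$

*Proof.* Part (i) follows by integration by parts, since $|\dot x|\ge\bar\delta$ and $\ddot x$ is bounded.

On $I_n$ put $V=\dot\xi+Y$. Then $-\sigma_n\dot V\ge\kappa/4$, and $V$ has a unique zero $t^*$, with $|t^*-t_n|\le C(\delta+1/R)$. We have

$$e^{iRx}=\frac{(e^{iRx})'}{iRV}-\frac ZV\,e^{iRx}.$$

On a subinterval at distance $d$ from $t^*$, the function $1/V$ is monotone and $O(1/d)$. The integral over that subinterval is therefore $O(1/(Rd))$. Using the trivial bound on $|t-t^*|\le\varepsilon$ gives (ii).

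Now let $\delta=O(\varepsilon)$, so that $t^*-t_n=O(\varepsilon)$. By the same bounds, the integral over any subinterval of $J_n$ separated from $t_n$ by a point $s$ is $O(\varepsilon^2w(s))$. Writing $g(t)-g(t_n)=\int_{t_n}^t\dot g(s)\,ds$ and exchanging the integrals gives (8).

Next, $\sigma_n\dot V=-\kappa+O(\varepsilon+|t-t^*|)$. For $|t-t^*|\le d:=R^{-2/5}$ this gives

$$R\sigma_n\big(x(t)-x(t^*)\big)=-\tfrac12R\kappa(t-t^*)^2+O(R\varepsilon d^2+Rd^3+d).$$

The remainder is $O(R^{-1/5})$ and contributes $O(R^{-3/5})$ to the integral. The tails $|t-t^*|>d$, both of our integral and of the Fresnel integral, are also $O(R^{-3/5})$. The full Fresnel integral equals $\varepsilon ae^{-i\pi/4}$.

Finally, on $I_n$,

$$\sigma_n(x(t)-x(t^*))\le-\kappa(t-t^*)^2/8+M_1|t-t^*|/R\le C/R^2 .$$

Hence $\phi_n=R\sigma_nx(t^*)-\pi/4+O(1/R)$. Since $x(t^*)-x(t_n)=O(\varepsilon^2)$, both parts of (7) follow. ∎

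Unless stated otherwise, we take $M_0=1+\sum_j(|k_j|+2)$ and $M_1=2C_1M_0$.

### B. Trapping

**Lemma 2.** *There is a neighbourhood $\mathcal U$ of $\mathcal B$ with the following property. For each large $R$ there is $T_R$ such that every drive with history in $\mathcal U$ is $O(\varepsilon)$-regular on $[T_R,\infty)$. The same holds for $z=-y$ in (3), if its history is also in $\mathcal U$ and $|k_j'|\le1$.*

*Proof.* Suppose $x_R\to x_\infty$ in $C^1$ on a compact interval, with $\dot x_\infty\ne0$ almost everywhere. For $g\in C^1$,

$$\int g\,\dot x_\infty e^{iRx_R}=\frac1{iR}\int g\,(e^{iRx_R})'+o(1)\to0 .$$

The functions $g\dot x_\infty$ are dense in $L^1$. So $e^{iRx_R}\to0$ weakly, and its primitive tends to zero uniformly.

Free solutions are analytic and nonconstant, so this observation can be applied in successive steps of length $\min\tau_j$. With Gronwall's inequality it gives the following: if $R\to\infty$ and the histories converge to points of $\mathcal B$, then $x$ and $z$ converge in $C^1_{\rm loc}$ to free solutions.

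Let $\delta_1>0$. By compactness of $\mathcal B$ and stability of $\xi$, there are $\mathcal U$ and $T\ge2\tau^*+2h$ such that, for large $R$, both $x$ and $z$ are $\delta_1$-close to $\xi$ in $C^1[T-2\tau^*-2h,T]$.

Suppose that they remain $\delta$-close up to time $t$, where $\delta_1<\delta\le\bar\delta$. Either deviation $u$ satisfies

$$\ddot u=-c\dot u-\beta\big(\sin(\xi+u)-\sin\xi\big)+\text{feedback},$$

which gives (R1). On a window in $[T-\tau^*-h,t]$, let $Z$ be the primitive of the feedback that vanishes at $t_n$. The delayed arguments avoid the windows, so Lemma 1(i) gives (R2).

Every window meeting $[T-\tau^*,t-\min\tau_j]$ lies in $[T-\tau^*-h,t]$. By Lemma 1(ii), the feedback therefore has integral $O(\varepsilon)$ over each subinterval of $[T,t]$ of length at most $h$. Variation of constants and integration by parts yield

$$|u(t)|+|\dot u(t)|\le C\delta_1e^{-\mu(t-T)}+C\varepsilon+C\delta\int_T^te^{-\mu(t-s)}|u(s)|\,ds .$$

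Choose $\delta$ with $C\delta\le\mu/2$. Then $|u|+|\dot u|\le C(\delta_1e^{-\mu(t-T)/2}+2\varepsilon)$. For small $\delta_1$ and large $R$ this is less than $\delta$, so the estimate holds for all $t\ge T$. After a time $O(\ln R)$ the deviation is $O(\varepsilon)$, and the verification of (R1) and (R2) applies with $\delta=O(\varepsilon)$. ∎

### C. Chaos: proof of Theorem 1

Let $\mathsf A$ be convolution with $(-1)^qA_q(k)$ on $\ell^\infty(\mathbb Z)$. By (H3) and Wiener's lemma, $\mathsf A^{-1}$ is convolution with a summable sequence. Put $\eta=\sin\alpha/(2\|\mathsf A^{-1}\|)$.

Let $\mathcal X$ consist of the pairs $(x,s)$ in which $x=\xi+u$ is $B\varepsilon$-regular on $\mathbb R$ and $s$ is a sequence with $|s_n|\le\sin\alpha$. This set is convex and compact in $C^1_{\rm loc}\times\mathbb R^{\mathbb Z}$. For $(x,s)\in\mathcal X$ put

$$\psi_n=\pi m_n+(-1)^{m_n}\arcsin s_n,\qquad S(t)=\sigma_n\sin\big(\sigma_nRx(t)-\phi_n(x)+\psi_n\big)\quad\text{on }J_n .$$

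Note that $\sin\psi_n=s_n$. With $Q(u)=-\beta(\sin(\xi+u)-\sin\xi-u\cos\xi)$, define

$$\tilde u(t)=\int G(t,t')Q(u(t'))\,dt'+\int\Gamma_k(t,t')S(t')\,dt',$$

$$\tilde x=\xi+\tilde u,\qquad\tilde s=s-\varepsilon\mathsf A^{-1}\big(\phi(\tilde x)-\psi\big).$$

The map $(x,s)\mapsto(\tilde x,\tilde s)$ is continuous by dominated convergence. We check that it preserves $\mathcal X$.

Lemma 1(ii) gives $|\tilde u|+|\dot{\tilde u}|\le C\varepsilon+CB^2\varepsilon^2$, with $C$ independent of $B$. Take $B=2C$, so that this is at most $B\varepsilon$ for large $R$. The equation

$$\ddot{\tilde u}=\big[-c\dot{\tilde u}-\beta\tilde u\cos\xi+Q(u)\big]+\sum_jk_jS(t-\tau_j)$$

gives (R1), because the bracket is at most $(c+2\beta)B\varepsilon$ in modulus. A delayed window meets no window and at most two intervals $J_\ell$. By Lemma 1(i), the last sum therefore has a primitive bounded by $M_1/R$ on each window. This gives (R2).

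By (7) and (8),

$$\tilde u(t_n)=\varepsilon\sum_\ell A_{n-\ell}(k)\sigma_\ell s_\ell+O(\varepsilon^{6/5}).$$

The second part of (7), applied to $\tilde x$, now gives $\varepsilon(\phi(\tilde x)-\phi_*)=\mathsf As+O(\varepsilon^{1/5})$. Therefore

$$\tilde s=\mathsf A^{-1}\big(\varepsilon(\psi-\phi_*)+O(\varepsilon^{1/5})\big),\qquad\|\tilde s\|_\infty\le\tfrac12\sin\alpha+o(1).$$

Thus $\mathcal X$ is preserved, and the Schauder–Tychonoff theorem provides a fixed point. At that point $\phi(x)=\psi$, so $S=\sin Rx$. Hence $x$ solves (1) and satisfies (4). For periodic $(m_n)$, apply the same argument to the closed, convex, invariant subset of periodic pairs.

The histories of all solutions satisfying (4) for some allowed sequence form a compact set, invariant under the period map. Since $2\alpha<\pi$, the future symbols $m_n$ are continuous functions on this set. The period map thus has as a factor the square of the full one-sided shift on at least $2\eta\sqrt R/\pi-1$ symbols. Its entropy is at least $\ln R-O(1)$. ∎

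### D. Linear coupling: proof of Theorem 2

Here and in part E, put $x_\vartheta=z+\vartheta\Delta$ and

$$b=\int_0^1\cos x_\vartheta\,d\vartheta,\qquad\chi=R\int_0^1\cos Rx_\vartheta\,d\vartheta,\qquad\gamma_n=\int_0^1\cos\phi_n(x_\vartheta)\,d\vartheta\in[-1,1].$$

For the linearized equation, replace $x_\vartheta$ by $x$. If $x$ and $z$ are $O(\varepsilon)$-regular, so is every $x_\vartheta$. Lemma 1 then applies to $\chi$, and in particular

$$\int_{J_n}\chi=\varepsilon^{-1}\big(a\gamma_n+O(\varepsilon^{1/5})\big).\tag{9}$$

Let $D=c+K$ and $\theta=1/(\varepsilon D)\le1/K_0\le1$. Adding (1) and (2) gives

$$\ddot\Delta+D\dot\Delta=F_1+F_2,\qquad F_1=-(p/\varepsilon+\beta b)\Delta,\qquad F_2=\sum_jk_j(\chi\Delta)(t-\tau_j).\tag{10}$$

*Step 1: if $p>0$, every response becomes regular.* Both $b\Delta=\sin x-\sin z$ and $F_2=\sum_jk_j(S_j[x]-S_j[z])$ are $O(1)$. For large $R$ we have $D^2\ge4p/\varepsilon$. The operator $\partial_t^2+D\partial_t+p/\varepsilon$ then has a positive Green function with integral $\varepsilon/p$.

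Hence eventually $\Delta=O(\varepsilon)$, and then (10) gives $\dot\Delta=O(1/D)$ and $\ddot\Delta=O(1)$. The waiting time is uniform for bounded histories. On a window write

$$\dot\Delta(t)=e^{-Dr}\dot\Delta(t-r)+\int_0^re^{-Ds}(F_1+F_2)(t-s)\,ds .$$

Since $\operatorname{Lip}F_1=O(1)$, the contribution of $F_1$ has Lipschitz constant $O(1/D)=O(\varepsilon)$. The contribution of $F_2$ is $O(1/R)$ by Lemma 1(i), and the first term is exponentially small. With Lemma 2, this shows that $z$ is eventually $O(\varepsilon)$-regular, with enlarged constants $M_0,M_1$ that are independent of $R$ and $K$.

*Step 2: a derivative bound.* We treat two cases together. For (a), $\Delta$ is the true error and all times are sufficiently large. For (b), $x$ is a solution (4), and $\Delta$ solves the linearized equation for $t\ge t_0$, with $\Delta\equiv1$ for $t\le t_0$. Put

$$N(t)=\sup_{s\le t}e^{s-t}\big(|\Delta(s)|+|\dot\Delta(s)|/D\big),\qquad N_n=N(t_n).$$

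We claim that

$$|\dot\Delta(t)|\le CN(t)\sum_jw(t-\tau_j).\tag{11}$$

Take $t'=t-h$ in case (a) and $t'=\max(t_0,t-h)$ in case (b), and write

$$\dot\Delta(t)=e^{-D(t-t')}\dot\Delta(t')+\int_{t'}^te^{-D(t-s)}(F_1+F_2)\,ds .$$

The first term and the contribution of $F_1$ are $O(N(t))$. For $F_2$, the proof of Lemma 1 gives

$$\Big|\int_s^t\chi(s'-\tau_j)\,ds'\Big|\le C\max_{[s,t]}w(\cdot-\tau_j)\le Cw(t-\tau_j)\big(1+D(t-s)\big).$$

Here we used $w(s)/w(t)\le1+|t-s|/\varepsilon$ and $1/\varepsilon\le D$. The $s$-derivative of $e^{-D(t-s)}\Delta(s-\tau_j)$ is $O(De^{-D(t-s)}N(t))$. Integration by parts now proves (11).

*Step 3: a scalar recurrence.* By (H2), $w(t)$ and $w(t-\tau_j)$ are never large together, so $\int_{J_\ell}w(t)w(t-\tau_j)\,dt=O(\ln R)$. For an interval $I\subset J_\ell\cap[t_n-\tau^*,t_{n+1}]$, formulas (8) and (11) give

$$\int_I\chi\Delta=\Delta(t_\ell)\int_I\chi+O(N_{n+1}\ln R).\tag{12}$$

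Let $v=\Delta+\dot\Delta/D$ and $v_n=v(t_n)$, so that $\dot v=(F_1+F_2)/D$. By (11), (12) and Lemma 1(ii),

$$|\Delta(t)-v_n|+|\dot\Delta(t)|/D\le C\theta N_{n+1}\qquad(t_n\le t\le t_{n+1}).\tag{13}$$

For $C\theta\le1/2$ this implies

$$N_{n+1}\le\max\big(e^{-h}N_n,\,2|v_n|\big).\tag{14}$$

Put $d_j=\lfloor\tau_j/h\rfloor$. The interval $[t_n-\tau_j,t_{n+1}-\tau_j]$ contains $I_{n-d_j}$ and meets no other window. By (13), $\Delta(t_{n-d_j})=v_n+O(\theta N_{n+1})$. Integrating $\dot v$ and using Lemma 1(i), (9), (12) and (13), we obtain

$$|v_{n+1}-(1+\theta g_n)v_n|\le\theta\eta'N_{n+1},\tag{15}$$

where

$$g_n=a\sum_jk_j\gamma_{n-d_j}-ph,\qquad\eta'=C(\theta+\varepsilon^{1/5}).$$

Take $K_0$ so large that $1+\theta g_n-2\theta\eta'\ge e^{-h}$ for all $n$.

*Step 4: part (a).* Fix a large $n_0$ and set

$$W_{n_0}=\max(|v_{n_0}|,N_{n_0+1}),\qquad W_{n+1}=(1+\theta g_n+2\theta\eta')W_n .$$

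Induction with (14) and (15) gives $|v_n|\le W_n$ and $N_{n+1}\le2W_n$.

Since $a|\sum_jk_j|=hp_*$, any $n$ consecutive terms $g_\ell$ have sum at most $nh(p_*-p)+O(1)$. For $K_0$ and $R$ large we have $2\eta'<h(p-p_*)$, so $W_n$ decays exponentially. Gronwall's inequality bounds the error up to time $t_{n_0+1}$ by a multiple of the initial error. This proves (a).

*Step 5: part (b).* Choose $\alpha$ with $p_*\cos\alpha>p$. Take the periodic solution of Theorem 1 with constant symbol $m$, where $(-1)^m\sum_jk_j>0$.

Initially $v_0=1$ and $N_1\le2$. Induction with (14) and (15) gives

$$N_{n+1}\le2v_n,\qquad v_{n+1}\ge(1+\theta g_n-2\theta\eta')v_n .$$

Hence

$$\ln v_n\ge n\theta\big[h(p_*\cos\alpha-p)-O(\theta+\eta')\big]-O(1).$$

The bracket is positive for $K_0$ and $R$ large. ∎

### E. Nonlinear coupling: proof of Theorem 3

Adding (1) and (3) gives

$$L\Delta=\beta(\cos\xi-b)\Delta+\varepsilon\sum_j\lambda_j(\chi\Delta)(t-\tau_j).\tag{16}$$

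We work at times when $x$ and $z$ are $O(\varepsilon)$-regular. Let $\mathcal K\Delta$ be the result of applying $G$ to the right side of (16). For real $\nu<\mu$ use the norms $\sup_te^{\nu t}(|\Delta|+|\dot\Delta|)$ on functions and $\sup_ne^{\nu t_n}|v_n|$ on sequences. Define

$$(\Pi\Delta)_n=\Delta(t_n),\qquad(\mathcal Fv)(t)=\varepsilon\sum_\ell v_\ell\int_{J_\ell}\Gamma_\lambda(t,s)\chi(s)\,ds,$$

$$\mathcal E=\mathcal K-\mathcal F\Pi,\qquad(\mathsf H_\gamma v)_n=\sum_{\ell<n}A_{n-\ell}(\lambda)\gamma_\ell v_\ell .$$

Locally uniformly in $\nu$,

$$\|\mathcal F\|=O(1),\qquad\|\Pi\mathcal F-\mathsf H_\gamma\|=O(\varepsilon^{1/5}),\qquad\|\mathcal E\|=O(\varepsilon\ln R).\tag{17}$$

The first bound follows from Lemma 1(ii), and the second from (8) and (9).

For the third, note that $\cos\xi-b=O(\varepsilon)$. Then apply (8) on $J_\ell\cap(-\infty,t-\tau_j]$ to

$$g(s)=G(t,s+\tau_j)\big(\Delta(s)-\Delta(t_\ell)\big),$$

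and to the same expression with $\partial_tG$, continuing the kernel smoothly across the diagonal. The leading term of (8) vanishes because $g(t_\ell)=0$. In all three estimates the sum over $\ell$ converges because $\nu<\mu$.

*Part (a).* The number $v_n$ in (5) is affine in each $\gamma_\ell$ separately. Its maximal modulus over $\gamma_\ell\in[-1,1]$ is therefore attained at $\gamma_\ell=\pm1$. Choose $\rho<\rho_1<1$. The entries of the triangular matrix $(I-\mathsf H_\gamma)^{-1}$ solve (5) for shifts of $\gamma$, so they are bounded by $C\rho_1^{\,n-\ell}$.

Choose $0<\nu<\mu$ with $\rho_1e^{\nu h}<1$. Let $T\ge T_R$ be an endpoint of some $J_n$, and restrict to functions and sequences that vanish up to time $T$. Then $(I-\mathsf H_\gamma)^{-1}$ is bounded uniformly in $\gamma$. By (17), the operators

$$(I-\Pi\mathcal F)^{-1},\qquad(I-\mathcal F\Pi)^{-1}=I+\mathcal F(I-\Pi\mathcal F)^{-1}\Pi,\qquad(I-\mathcal K)^{-1}$$

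are in turn bounded for large $R$.

Multiply $\Delta$ by a smooth cutoff equal to $0$ before $T$ and to $1$ after $T+1$. The product solves (16) with an additional forcing supported in $[T,T+1+\tau^*]$. By Gronwall's inequality, that forcing is bounded by a multiple of the initial error.

Inverting $I-\mathcal K$ produces a solution of this forced problem with finite weighted norm. By uniqueness for the initial value problem, it equals the product. This proves (a).

*Part (b).* By (18) below, $\sum A_q(\lambda)\zeta^q$ is rational with no poles in $|\zeta|\le1$. Hence $A_q(\lambda)=\mathbf c^T\Phi^{q-1}\mathbf b$ for some vectors $\mathbf b,\mathbf c$ and a matrix $\Phi$ of spectral radius below one. For $n\ge1$, recurrence (5) becomes

$$v_n=\mathbf c^TX_n,\qquad X_{n+1}=(\Phi+\gamma_n\mathbf b\mathbf c^T)X_n,\qquad X_1=\gamma_0\mathbf b .$$

So the joint spectral radius of the two matrices $\Phi\pm\mathbf b\mathbf c^T$ is at least $\rho>1$.

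By the Berger–Wang theorem [13], the joint spectral radius of a finite set of matrices is the supremum, over all products of any length $P$, of the $P$-th root of the spectral radius. Thus there are a sign sequence $\gamma^0$ of even period $P$ and a nonzero two-sided solution of the matrix recurrence with

$$X_{n+P}=e^{s_0Ph}X_n,\qquad\operatorname{Re}s_0>0 .$$

This solution is bounded in the past, so $X_n=\sum_{\ell<n}\Phi^{n-1-\ell}\mathbf b\,\gamma_\ell^0v_\ell$ with $v_\ell=\mathbf c^TX_\ell$. Therefore $v\ne0$ and $v=\mathsf H_{\gamma^0}v$.

Theorem 1 gives a $Ph$-periodic drive with $(-1)^{m_n}=\gamma_n^0$. Along it $|\gamma_n-\gamma_n^0|\le\alpha^2/2$. Linearize about this drive, and restrict the operators to functions and sequences of the form $e^{st}\times(Ph\text{-periodic})$. After conjugation by $e^{st}$, they depend holomorphically on $s$.

Apply (17) with $\nu=-\operatorname{Re}s$. For small $\alpha$ and then large $R$, the $P\times P$ determinant

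$$\det\big(I-\Pi(I-\mathcal E)^{-1}\mathcal F\big)$$

is arbitrarily close to $\det(I-\mathsf H_{\gamma^0})$, uniformly on a disc around $s_0$. The latter determinant vanishes at $s_0$. It is not identically zero, since it tends to $1$ as $\operatorname{Re}s\to\infty$.

By Rouché's theorem, the former determinant has a zero with $\operatorname{Re}s>0$. For a corresponding null vector $v$, put $\Delta=(I-\mathcal E)^{-1}\mathcal Fv$. Then $\Pi\Delta=v\ne0$ and $\Delta=\mathcal K\Delta$. This is an exponentially growing solution of the linearized error equation. ∎

### F. The hypotheses: proof of the Proposition

*(a)* For small $f$, the implicit function theorem gives an $h$-antiperiodic solution, with $\xi/f$ tending in $C^2$ to a nonzero sinusoid as $f\to0$. Its multipliers are close to those of $L_0=\partial_t^2+c\partial_t+\beta$. This proves (H1).

If $c^2\ge4\beta$, the Green function of $L_0$ is positive with integral $1/\beta$. The map

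$$\xi\mapsto L_0^{-1}\big[\beta(\xi-\sin\xi)+f\sin\omega t\big]$$

preserves the set of antiperiodic functions with $|\xi|\le\arcsin F_0$, and contracts it with constant $1-\sqrt{1-F_0^2}$. Its fixed point satisfies $b_0\le\beta\cos\xi\le c^2/4$.

The Riccati equation $\dot\varrho=-\varrho^2-c\varrho-\beta\cos\xi$ leaves $[-c/2,0]$ invariant. It therefore has an $h$-periodic solution $\varrho\not\equiv0$ in that interval, and

$$L=(\partial_t+c+\varrho)(\partial_t-\varrho).$$

This gives exponential stability and $G>0$.

By Rolle's theorem, neither factor decreases the number of zeros per period of a $2h$-periodic function, counted with multiplicity. Since $L\dot\xi=f\omega\cos\omega t$, the antiperiodic function $\dot\xi$ has exactly two zeros per period. They are simple and lie $h$ apart, which proves (H1).

*(b)* (H2) is clear. The function $\partial_tG/G$ solves the same Riccati equation, starting from $+\infty$. While positive it satisfies $\dot\varrho\le-(\varrho+\sqrt{b_0})^2$. It therefore reaches zero within time $b_0^{-1/2}$, and it is negative afterwards.

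Thus $A_1>A_2>\dots>0$. On the unit circle,

$$(1-\zeta)\sum_{q\ge1}A_q\zeta^{q-1}=A_1-\sum_{q\ge1}(A_q-A_{q+1})\zeta^q$$

vanishes only at $\zeta=1$, where $\sum A_q>0$. This proves (H3).

*(c)* Let $\Theta$ be the trace of the monodromy matrix of $L$ over time $h$. For $(d-1)h<\tau<dh$, the Cayley–Hamilton theorem gives

$$\sum_qG(t_q,t_0+\tau)\zeta^q=\frac{\zeta^d(U_0+U_1\zeta)}{1-\Theta\zeta+e^{-ch}\zeta^2},\tag{18}$$

where $U_0=G(t_d,t_0+\tau)$ and $U_1=G(t_{d+1},t_0+\tau)-\Theta U_0$. Both are analytic in $\tau$ up to the endpoints.

As $\tau$ varies, the functions $G(\cdot,t_0+\tau)$ span the solutions of $Lv=0$ on $t\ge t_d$. Hence $U_0\not\equiv0$. Also $U_1\not\equiv\pm U_0$, since otherwise the multipliers would be $\Theta\pm1$ and $\mp1$, contrary to stability. Exclude the discrete set of $\tau_1$ at which $U_0=0$ or $U_1=\pm U_0$.

Since $\tau_1$ is the shortest delay, failure of (H3) means that

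$$k_1=\Psi(\zeta):=\frac{\Psi_0(\zeta)}{U_0+U_1\zeta}\quad\text{for some }|\zeta|=1,$$

where $\Psi_0$ is a real polynomial independent of $k_1$.

If $\Psi$ is real at infinitely many points of the circle, then $\Psi(\zeta)\equiv\Psi(1/\zeta)$. It has no pole at $0$, and hence none at $\infty$. Its only other possible pole is $-U_0/U_1\ne\pm1$, and this would force a second pole at the reciprocal point. So $\Psi$ is constant. In every case $\Psi$ takes only finitely many real values on the circle. ∎

## IV. DISCUSSION AND CONCLUSIONS

Theorems 1–3 establish chaos anti-synchronization in the multiple time delay SMIB model and supply, for large $R$, the stability conditions left open in [2]. The number and length of the delays are unrestricted, and the feedback gains may be arbitrarily weak or strong. Replacing $y$ by $-y$ gives the same results for ordinary synchronization.

To compare with Lipschitz criteria, let $P_0$ denote the angle gain. A criterion using only $|\sin Rx+\sin Ry|\le R|\Delta|$ and $|\sin x+\sin y|\le|\Delta|$ must also cover

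$$\ddot\Delta+(c+K)\dot\Delta+(P_0+\beta)\Delta=R\sum_j|k_j|\Delta(t-\tau_j).$$

This equation has a positive characteristic root unless $P_0\ge R\sum|k_j|-\beta$. Theorem 2 shows that the true threshold is asymptotic to $p_*\sqrt R$. Likewise, such a criterion requires $R\sum|k_j'|\le\beta$ for the nonlinear coupling, whereas (6) allows $k_j'$ of order $R^{-1/2}$.

Theorem 2(b) also qualifies the conclusion of [1,2]. If $\sum k_j\ne0$ and (H3) holds, frequency coupling alone leaves an unstable orbit in the chaotic set, however large $K$ is. An angle term removes this instability once $p>p_*$.

The results are asymptotic. We give no numerical value for the required $R$, so we make no claim about the particular runs in [1,2]. The cases $p=p_*$, $\rho=1$ and $K<K_0\sqrt R$ are not decided. We also do not claim that the chaotic set attracts typical orbits. The stability statements cover every drive starting in $\mathcal U$, chaotic or not.
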